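\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Ls}{\mathrm{L}}
\newcommand{\Ws}{\mathrm{W}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ran}{\operatorname{Range}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\bv}{\operatorname{bv}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

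\title{Finite propagation speed and port-Hamiltonian\\ operators on networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47D06; Secondary 35L40, 47B44, 34B45}
\keywords{Contraction semigroup, finite propagation speed, port-Hamiltonian, differential equations on networks, canonical system}

\begin{abstract}
We show that a contraction semigroup on the $\Ls^2$-space of a network, with finitely many components on each edge, has finite propagation speed if and only if its generator is, after a pointwise change of variables, a port-Hamiltonian operator with local boundary conditions. No differential expression and no regularity are assumed, and the network is an arbitrary countable one. This is a hyperbolic counterpart of Feller's description of one-dimensional diffusions. For unitary groups without zero speeds we recover the classical operator with constant $P_1$ outside a closed null set. On the real axis we classify the regular semigroups completely, and on every network we determine which matrix functions occur as velocities. The characterization fails as soon as the linear light cone is widened. The main technical tool is a family of sesquilinear forms of finite rank, the flux, together with a general position argument that produces coordinates adapted to all of its degeneracies.
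\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Linear waves on strings, transmission lines and networks built from them are usually modelled in two steps. One writes down a differential expression on every edge, and one then looks for boundary conditions under which the evolution exists and does not create energy. The standard choice in the first step is the port-Hamiltonian equation
\begin{equation}\label{eq:classical}
\frac{\partial x}{\partial t}=P_1\frac{\partial}{\partial\xi}(\cH x)+P_0\cH x .
\end{equation}
Here $P_1$ and $P_0$ are $d\times d$-matrices, $P_1$ is Hermitian, and the positive definite matrix function $\cH$ defines the energy $\int x^*\cH x$.

The second step has been studied in great detail. We mention Le Gorrec, Zwart, Maschke \cite{GZM}, Jacob, Zwart \cite{JZ} and Jacob, Morris, Zwart \cite{JMZ} for bounded intervals, Jacob, Kaiser \cite{JK} for infinite networks, and Jacob, Wegner \cite{JW} for the semi-axis. Waurick, Wegner \cite{WW} set out to find the generators of contraction semigroups under the weakest possible assumptions on the network and on $\cH$. They admit arbitrarily short edges and Hamiltonians that are only locally bounded above and below.

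In all of this work the differential expression is given in advance. The aim of the present article is to derive it, and thereby to identify the natural extent of the theory. We start from a $\mathrm{C}_0$-semigroup $T$ on the space $\Ls^2(\Gamma;\C^d)$ over a network $\Gamma$ and impose two physical requirements: energy does not grow, and signals travel no faster than some speed $c$. Our main result, Theorem \ref{thm:main}, states that a contraction semigroup has speed at most $c$ \emph{if and only if}, after a pointwise change of variables, its generator is
\begin{equation}\label{eq:normal}
Ax=(P_1\cH x)'+P_0\cH x
\end{equation}
on the domain cut out by local linear conditions on the point values of $P_1\cH x$. On every edge $\cH^{-1}$ and $P_0$ are locally integrable, $P_1$ is Hermitian and locally of bounded variation, and
\begin{equation}\label{eq:ineq}
P_1'+P_0+P_0^*\leqslant 0,\qquad -c\,\cH^{-1}\leqslant P_1\leqslant c\,\cH^{-1}.
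\end{equation}
For more regular coefficients, \eqref{eq:normal} and the first inequality in \eqref{eq:ineq} describe the dissipative hyperbolic systems of Phillips \cite{Phillips}. The theorem thus says that in one dimension there is nothing else. Potentials given by distributions, point interactions on dense sets and renormalized limits are all covered, provided that they lead to a contraction semigroup of finite speed.

We complement this with four results.
\begin{itemize}
\item If energy is conserved and no speed vanishes, then outside a closed null set one can take $P_1$ constant and $P_0=0$ (Theorem \ref{thm:classical}). So equation \eqref{eq:classical}, on a network with possibly arbitrarily short edges as in \cite{WW}, appears even if $\Gamma$ is a single interval.
\item The regular semigroups on $\R$ correspond bijectively to pairs consisting of a Hamiltonian and a monotone matrix function, up to a constant congruence (Theorem \ref{thm:regular}).
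\item A bounded Hermitian matrix function is the velocity of some contraction semigroup if and only if its eigenvalues satisfy Hamza's condition from the theory of Dirichlet forms (Theorem \ref{thm:hamza}).
\item The main theorem becomes false if the bound $ct$ for the distance travelled is replaced by any $\rho(t)$ with $\rho(t)/t\to\infty$ as $t\to0$ (Example \ref{ex:cone}).
\end{itemize}

The model for these statements is the work of Feller \cite{Feller55,Feller57}, who derived the form of the generator of a one-dimensional diffusion from locality and a maximum principle. Here no maximum principle is available. Peetre's theorem \cite{Peetre} on local operators does not apply either, since the domain of the generator need not contain any non-zero smooth function. The implication from first order structure to finite speed is well known; see McIntosh, Morris \cite{MM}, Cowling, Martini \cite{CM}, the recent article of Simo Tekeu, Waurick \cite{STW} on evolutionary equations, and Kostrykin, Potthoff, Schrader \cite{KPS} for waves on graphs. In the opposite direction, the closest results known to us are those of Castrigiano, Leiseifer \cite{CL} and Castrigiano \cite{Cas}. They obtain Dirac and Weyl operators from causality under covariance assumptions. These include translation invariance, which makes the Fourier transform available.

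The article is organized as follows. In Section \ref{sec:speed} we show that finite speed is equivalent to a Leibniz rule for the generator. This produces the velocity, a matrix function $C$ that is merely bounded and measurable.

Section \ref{sec:flux} is the core of the paper. Elements $u\in D(A)$ and $v\in D(A^*)$ have no point values, but the flux $v^*Cu$ is absolutely continuous, and at each point it is a form of rank at most $d$. This rank may drop on complicated closed sets. We use Baire's theorem to find $d$ elements of $D(A^*)$ that detect the flux at every point, and we reconstruct the domain of $A$ from them by a downward induction on the rank. Describing a domain by Lagrange brackets with finitely many test functions is an idea from Glazman--Krein--Naimark theory, see \cite{Naimark}.

Section \ref{sec:I} contains the main theorem, and Section \ref{sec:II} the finer classification results. Section \ref{sec:ex} is devoted to examples, among them the description of all unitary groups with two components and opposite speeds.

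\section{Finite propagation speed via commutators}\label{sec:speed}

A \emph{network} consists of a countable set $E$ of edges, a non-empty open interval $I_e\subseteq\R$ for every $e\in E$, and a partition of
\[
\partial E:=\{(e,\eta)\:;\:e\in E,\ \eta\in\R\text{ is an endpoint of }I_e\}
\]
into classes called vertices. Gluing the closures of the $I_e$ along the vertices gives a set $\Gamma$, which carries Lebesgue measure and the path distance $\dist$ with values in $[0,\infty]$. There is no restriction on lengths or degrees. We put
\[
X:=\Ls^2(\Gamma;\C^d)=\bigoplus_{e\in E}\Ls^2(I_e;\C^d),\qquad \langle v,u\rangle=\int_\Gamma v^*u .
\]
The number $d<\infty$ may depend on the edge, which we suppress in the notation. By $\Lip(\Gamma)$ we denote the bounded functions $\phi\colon\Gamma\to\C$ that are Lipschitz on every closed edge and satisfy $\|\phi'\|_\infty<\infty$. Throughout, $T$ is a $\mathrm{C}_0$-semigroup on $X$ with generator $A$. We call $T$ \emph{unitary} if it extends to a unitary group.

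\begin{dfn}
(i) $T$ has \emph{speed at most} $c$ if $\one_FT(t)\one_G=0$ for all $t\geqslant0$ and all Borel sets $F,G\subseteq\Gamma$ with $\dist(F,G)>ct$. It has \emph{finite speed} if this holds for some $c<\infty$.

(ii) A function $C\in\Ls^\infty(\Gamma;\C^{d\times d})$ is the \emph{velocity} of $A$ if
\begin{equation}\label{eq:leibniz}
\phi u\in D(A)\quad\text{and}\quad A(\phi u)=\phi Au+\phi'Cu\qquad\text{for all }\phi\in\Lip(\Gamma),\ u\in D(A).
\end{equation}
\end{dfn}

Estimates like the following are familiar from the theory of Lipschitz algebras, compare Weaver \cite{Weaver}. We write $[S,\phi]=S\phi-\phi S$.

\begin{lem}\label{lem:bernstein}
Let $S$ be a bounded operator on $X$ with $\one_FS\one_G=0$ whenever $\dist(F,G)>r$. For real $\phi\in\Lip(\Gamma)$ the operator $[S,\phi]$ has the same property, and $\|[S,\phi]\|\leqslant r\|\phi'\|_\infty\|S\|$.
\end{lem}

\begin{proof}
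The first assertion is clear. By homogeneity it remains to show that $\|[S,\phi]\|\leqslant r\|S\|$ if $\|\phi'\|_\infty\leqslant1$. For unit vectors $u,w$ the entire function $g(s)=\langle w,e^{-is\phi}Se^{is\phi}u\rangle$ is bounded by $\|S\|$ on $\R$. Given $\varepsilon>0$, decompose $u$ and $w$ according to the finitely many non-empty sets $F_k=\{k\varepsilon\leqslant\phi<(k+1)\varepsilon\}$. The term of $g$ belonging to $(F_k,F_l)$ vanishes if $(|k-l|-1)\varepsilon>r$, and otherwise it is bounded by $\|S\|e^{(r+2\varepsilon)|\operatorname{Im}s|}$. Hence $g$ has exponential type at most $r$. Bernstein's inequality \cite[Theorem 11.1.2]{Boas} gives $|\langle w,[S,\phi]u\rangle|=|g'(0)|\leqslant r\sup_\R|g|\leqslant r\|S\|$.
\end{proof}

The implication ``$\Leftarrow$'' below is known, see \cite[Theorem 3.1]{MM} for groups. We include the usual proof by exponential weights.

\begin{thm}\label{thm:velocity}
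The semigroup $T$ has finite speed if and only if $A$ has a velocity $C$. In this case $A^*$ has the velocity $-C^*$. If moreover $T$ is contractive, then $C$ is Hermitian, and $T$ has speed at most $c$ if and only if $\|C\|_\infty\leqslant c$.
\end{thm}

\begin{proof}
Let $\|T(t)\|\leqslant Me^{\omega t}$, where $M=1$ and $\omega=0$ in the contractive case.

``$\Rightarrow$'' Let $T$ have speed at most $c$ and let $\phi,\psi\in\Lip(\Gamma)$ be real. Lemma \ref{lem:bernstein} yields
\begin{equation}\label{eq:comm}
\|[T(t),\phi]\|\leqslant ct\|\phi'\|_\infty Me^{\omega t},\qquad \|[[T(t),\phi],\psi]\|=O(t^2)\quad(t\to0).
\end{equation}
For $u\in D(A)$ the vectors
\[
t^{-1}(T(t)-1)\phi u=\phi\, t^{-1}(T(t)-1)u+t^{-1}[T(t),\phi]u
\]
therefore stay bounded as $t\to0$. A weak cluster point $f$ satisfies $\langle v,f\rangle=\langle A^*v,\phi u\rangle$ for all $v\in D(A^*)$, so $\phi u\in D(A)$. Consequently $t^{-1}[T(t),\phi]$ converges strongly to an operator $C_\phi$ with
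\[
A(\phi u)=\phi Au+C_\phi u,\qquad\|C_\phi\|\leqslant Mc\|\phi'\|_\infty .
\]
By \eqref{eq:comm}, $C_\phi$ commutes with $\Lip(\Gamma)$, and thus with all bounded measurable scalar functions. So it is multiplication by a matrix function. It is linear in $\phi$, and $C_{\phi\psi}=\phi C_\psi+\psi C_\phi$. If $\phi$ vanishes on an open interval $J$, then so does $C_\phi$, as one sees by taking $\psi$ with support in $J$.

Every point of an edge lies in an open interval $J$ for which there is a real $q\in\Lip(\Gamma)$ with $\|q'\|_\infty=1$ and $q'=1$ on $J$. Write $\phi=g\circ q$ on $J$ with a Lipschitz function $g\colon\R\to\R$. On a compact interval containing the range of $q$, choose real polynomials with $p_k\to g$ uniformly and $p_k'\to g'$ boundedly and almost everywhere. The operators $C_{p_k\circ q}=(p_k'\circ q)C_q$ are uniformly bounded. They converge weakly to $C_{g\circ q}$, because $\langle v,C_\psi u\rangle=\langle A^*v,\psi u\rangle-\langle v,\psi Au\rangle$ for $u\in D(A)$ and $v\in D(A^*)$. Hence $C_\phi=\phi'C_q$ on $J$. In particular the functions $C_q|_J$ agree on overlaps. They define a velocity $C$ with $\|C\|_\infty\leqslant Mc$.

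``$\Leftarrow$'' Let $0<r<\infty$ and $r\leqslant\dist(F,G)$, and put $\phi=\min\{\dist(\cdot,G),r\}$. For $s>0$ the semigroup $e^{s\phi}T(t)e^{-s\phi}$ has the generator $A-s\phi'C$. The bounded perturbation theorem \cite[Theorem III.1.3]{EN} gives
\[
\|\one_FT(t)\one_G\|\leqslant Me^{-sr}e^{(\omega+sM\|C\|_\infty)t}.
\]
Letting $s\to\infty$ we see that $T$ has speed at most $M\|C\|_\infty$.

For real $\phi$, $v\in D(A^*)$ and $u\in D(A)$, \eqref{eq:leibniz} gives $\langle\phi v,Au\rangle=\langle\phi A^*v-\phi'C^*v,u\rangle$, which is the assertion on $A^*$. If $T$ is contractive, then $e^{-is\phi}Ae^{is\phi}=A+is\phi'C$ is dissipative for all $s\in\R$. This forces $C=C^*$.
\end{proof}

\section{The flux on intervals}\label{sec:flux}

In this section $T$ has finite speed and velocity $C$, and $I$ is a fixed edge. We write $\cD$ for the separable Hilbert space $D(A^*)$ with its graph norm. Testing \eqref{eq:leibniz} with $v\in\cD$ shows that for $u\in D(A)$ and $f=Au$
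\begin{equation}\label{eq:green}
(v^*Cu)'=v^*f-(A^*v)^*u
\end{equation}
holds on $I$ in the sense of distributions. More generally, if $J\subseteq I$ is open, we call a pair $u,f\in\Ls^2(J;\C^d)$ a \emph{weak solution on} $J$ if \eqref{eq:green} holds on $J$ for all $v\in\cD$. If $J$ is an interval, then $v^*Cu\in\Ws^{1,1}(J)$, and we always use the continuous representative. It has limits at finite endpoints and tends to zero at infinite ones. Its supremum is bounded by a multiple of $\|v\|_\cD$.

\begin{dfn}
The \emph{flux} at $\xi\in I$ is the sesquilinear form
\[
\Omega_\xi(v,u):=(v^*Cu)(\xi),\qquad v\in\cD,\ u\in D(A).
\]
For tuples $V=(v_i)$ and $U=(u_j)$ we write $\Omega_\xi(V,U)$ for the matrix $(\Omega_\xi(v_i,u_j))_{i,j}$. The largest rank of such a matrix is denoted by $n(\xi)$, and $O_k:=\{\xi\in I\:;\:n(\xi)\geqslant k\}$.
\end{dfn}

We also regard tuples as matrix functions with the given columns. Then $\Omega_\xi(V,U)$ is continuous in $\xi$ and equals $V^*CU$ almost everywhere. Hence its minors of order $d+1$ vanish identically, and the sets
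\[
I=O_0\supseteq O_1\supseteq\dots\supseteq O_{d+1}=\emptyset
\]
are open. We shall repeatedly use the following consequence of the density of $D(A)$. If $\gamma$ is a measurable row vector function on a measurable set $S\subseteq I$ and $\gamma u=0$ almost everywhere on $S$ for every $u\in D(A)$, then $\gamma=0$ almost everywhere on $S$.

\subsection{Frames}

For $V=(v_1,\dots,v_d)\in\cD^d$ we put $V_n=(v_1,\dots,v_n)$, $W=A^*V$ and $W_n=A^*V_n$, where $A^*$ acts on each column.

\begin{dfn}
A tuple $V\in\cD^d$ is a \emph{frame} on $I$ if the following holds.
\begin{itemize}
\item[(F1)] $V(\xi)$ is invertible for almost every $\xi\in I$.
\item[(F2)] For every $\xi\in I$ with $n:=n(\xi)\geqslant1$ there is $U\in D(A)^n$ such that $\Omega_\xi(V_n,U)$ is invertible.
\item[(F3)] Let $J$ be a component of one of the sets $O_0,\dots,O_d$, let $\eta\in\R$ be an endpoint of $J$, and let $(u,f)$ be a weak solution on $J$ with $(V^*Cu)(\eta)=0$. Then $(v^*Cu)(\eta)=0$ for all $v\in\cD$.
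\end{itemize}
\end{dfn}

It is essential that (F2) holds at every point. This can be achieved because the scalars are complex, so that a generic curve of matrices avoids the singular ones.

\begin{prop}\label{prop:frame}
Frames exist.
\end{prop}

\begin{proof}
By Baire's theorem it suffices to show that each of the three conditions holds on a countable intersection of dense open subsets of $\cD^d$.

(F1) Let $J\subseteq I$ be a bounded interval and $\varepsilon>0$. The condition
\[
|\{\xi\in J\:;\:\det V(\xi)=0\}|<\varepsilon
\]
is open in the topology of $X^d$, as one sees by passing to almost everywhere convergent subsequences. Since $\cD$ is dense in $X$, it is satisfied by some $\tilde V\in\cD^d$. Let $V\in\cD^d$ be arbitrary. Wherever $\det\tilde V(\xi)\neq0$, the polynomial $z\mapsto\det(V(\xi)+z\tilde V(\xi))$ is non-zero. By Fubini's theorem $V+z\tilde V$ satisfies the condition for almost all $z\in\C$. So the condition is open and dense in $\cD^d$, and countably many choices of $J$ and $\varepsilon$ give (F1).

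(F2) Fix $n\geqslant1$. The set $O_n$ is covered by countably many compact intervals $L\subseteq I$, for each of which there are $\tilde V\in\cD^n$ and $U\in D(A)^n$ such that $N(\xi):=\Omega_\xi(\tilde V,U)$ is invertible on $L$. The set of those $V$ for which $K(\xi):=\Omega_\xi(V_n,U)$ is invertible on all of $L$ is open. To see that it is dense, replace $V_n$ by $V_n-\tilde VZ^*$ with $Z\in\C^{n\times n}$. This changes $K$ into $K-ZN$, which is invertible on $L$ unless
\[
Z\in\{K(\xi)N(\xi)^{-1}\:;\:\xi\in L\}+\{\text{singular matrices}\}.
\]
The first summand is the image of an absolutely continuous curve, hence a Lipschitz image of an interval. In a singular matrix some row is a linear combination of the others, so the second summand is a union of $n$ polynomial images of $\C^{n^2-1}$. The sum is thus a countable union of Lipschitz images of subsets of $\R^{2n^2-1}$, and it has measure zero in $\C^{n\times n}$. So there are arbitrarily small admissible $Z$.

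(F3) There are only countably many pairs $(J,\eta)$. Fix one of them. As $(u,f)$ runs through the weak solutions on $J$, the continuous antilinear functionals $v\mapsto(v^*Cu)(\eta)$ form a vector space. Its dimension $m$ is at most $d$, since a limit of matrices of rank at most $d$ has rank at most $d$. Let $\ell_1,\dots,\ell_m$ be a basis. The condition $\det(\ell_j(v_i))_{i,j\leqslant m}\neq0$ is open and dense, and it implies (F3) for this pair.
\end{proof}

\subsection{Reconstruction of the domain}

From now on we fix a frame $V$ and put
\[
\cF_\xi:=\{\Omega_\xi(V,u)\:;\:u\in D(A)\}\subseteq\C^d .
\]
By (F2) we have $\dim\cF_\xi=n(\xi)$. The next result reduces the infinitely many equations \eqref{eq:green} to a system of $d$ equations.

\begin{thm}\label{thm:synthesis}
Let $u,f\in\Ls^2(I;\C^d)$. Assume that $y:=V^*Cu$ satisfies
\begin{equation}\label{eq:system}
y'=V^*f-W^*u\quad\text{on }I,\qquad y(\xi)\in\cF_\xi\quad\text{for all }\xi\in I .
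\end{equation}
Then $(u,f)$ is a weak solution on $I$.
\end{thm}

\begin{proof}
We show by downward induction that $(u,f)$ is a weak solution on $O_n$. For $n=d+1$ there is nothing to prove. Assume the claim for $O_{n+1}$ and let $\xi_0\in O_n\setminus O_{n+1}$. By (F2) there are $U\in D(A)^n$ and a bounded open interval $J\ni\xi_0$ with $\overline J\subseteq I$ such that $K(\xi):=\Omega_\xi(V_n,U)$ is invertible on $\overline J$. (If $n=0$, all terms below that involve $V_n$ or $U$ are absent.) As the claim is local, it suffices to prove \eqref{eq:green} on $J$. Put $S:=J\setminus O_{n+1}$.

For $v\in\cD$ we define row vector functions on $J$ by
\begin{gather*}
g_v(\xi):=\Omega_\xi(v,U)K(\xi)^{-1},\\
\alpha_v:=v^*-g_vV_n^*,\qquad \gamma_v:=-(A^*v)^*+g_vW_n^*-g_v'V_n^*C .
\end{gather*}
Note that $g_v\in\Ws^{1,1}(J)$. On $S$ the flux has rank $n$, and therefore
\begin{equation}\label{eq:schur}
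\Omega_\xi(v,\tilde u)=g_v(\xi)\,\Omega_\xi(V_n,\tilde u)\qquad\text{for }\xi\in S,\ \tilde u\in D(A).
\end{equation}
By density, $\alpha_vC=0$ almost everywhere on $S$. Now put
\begin{align*}
h&:=\alpha_vCu=v^*Cu-g_vV_n^*Cu,\\
r&:=\alpha_vf+\gamma_vu=v^*f-(A^*v)^*u-(g_vV_n^*Cu)',
\end{align*}
where the last equality uses \eqref{eq:system}. Both functions belong to $\Ls^1(J)$, and $h=0$ almost everywhere on $S$. Equation \eqref{eq:green} for $v$ is equivalent to $h'=r$.

\emph{Step 1. We have $r=0$ almost everywhere on $S$.} The derivative of a $\Ws^{1,1}$-function vanishes almost everywhere on its zero set. So the assertion is true whenever \eqref{eq:green} is already known on $J$. This is the case for $v=v_i$ and the given pair $(u,f)$. It is also the case for every $v$ if $(u,f)$ is replaced by $(\tilde u,A\tilde u)$ with $\tilde u\in D(A)$. Thus, almost everywhere on $S$,
\begin{equation}\label{eq:two}
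\alpha_{v_i}f+\gamma_{v_i}u=0\quad(1\leqslant i\leqslant d),\qquad \alpha_vA\tilde u+\gamma_v\tilde u=0\quad(v\in\cD,\ \tilde u\in D(A)).
\end{equation}
By (F1) we can write $v^*=\sum_i\lambda_iv_i^*$ with measurable scalar functions $\lambda_i$. Since $g_v=v^*CUK^{-1}$ almost everywhere, it follows that $\alpha_v=\sum_i\lambda_i\alpha_{v_i}$. The second identity in \eqref{eq:two}, applied to $v$ and to the $v_i$, now gives $(\gamma_v-\sum_i\lambda_i\gamma_{v_i})\tilde u=0$ on $S$ for all $\tilde u\in D(A)$. Hence $\gamma_v=\sum_i\lambda_i\gamma_{v_i}$ almost everywhere on $S$, and the first identity yields $r=0$ there.

\emph{Step 2. We have $h'=\one_{J\setminus S}\,r$ on $J$.} Let $G$ be a component of $J\setminus S$. By the induction hypothesis $h\in\Ws^{1,1}(G)$ and $h'=r$ on $G$. Let $\eta\in J$ be an endpoint of $G$. Then $\eta\in S$, and $\eta$ is an endpoint of the component of $O_{n+1}$ that contains $G$. Since $y(\eta)\in\cF_\eta$, there is $\tilde u\in D(A)$ with $\Omega_\eta(V,\tilde u)=y(\eta)$. We apply (F3) to the weak solution $(u-\tilde u,f-A\tilde u)$ on that component and then use \eqref{eq:schur}. This gives
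\[
\lim_{G\ni\xi\to\eta}h(\xi)=\Omega_\eta(v,\tilde u)-g_v(\eta)\Omega_\eta(V_n,\tilde u)=0 .
\]
Thus $(\one_Gh)'=\one_Gr$ on $J$. Summing over all $G$, with convergence in $\Ls^1(J)$, we obtain the assertion.

The two steps together show $h'=r$ on $J$.
\end{proof}

\subsection{Dissipation}

For the rest of this section $T$ is contractive. Then $C=C^*$, and both $A$ and $A^*$ are dissipative.

\begin{lem}\label{lem:nu}
For $v\in\cD$ the distribution
\[
\nu_v:=-(v^*Cv)'-2\Re(v^*A^*v)
\]
is a positive measure on $I$ with $\nu_v(I)\leqslant-2\Re\langle v,A^*v\rangle$. For $u\in D(A)$ the distribution $(u^*Cu)'-2\Re(u^*Au)$ is a finite positive measure as well. If $T$ is unitary, all these measures vanish.
\end{lem}

\begin{proof}
For real $\phi\in\Lip(\Gamma)$ put $\Lambda(\phi)=\int_\Gamma\bigl(\phi'v^*Cv-2\phi\Re(v^*A^*v)\bigr)$. The Leibniz rule for $A^*$ gives $\Lambda(\chi^2)=-2\Re\langle\chi v,A^*(\chi v)\rangle\geqslant0$ for real $\chi\in\Lip(\Gamma)$. Taking $\chi=(\phi+\varepsilon)^{1/2}$ and letting $\varepsilon\to0$, we get $\Lambda(\phi)\geqslant0$ whenever $\phi\geqslant0$. Hence $0\leqslant\Lambda(\phi)\leqslant\Lambda(1)$ for test functions $0\leqslant\phi\leqslant1$ on $I$, which is the first assertion. The second follows by exchanging $A$ and $A^*$. If $A^*=-A$, the two measures are negatives of each other.
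\end{proof}

\begin{prop}\label{prop:coeff}
Put $P_1:=V^*CV$ and $P_0:=W^*V$. Then $P_1$ has a representative of bounded variation, and $P_1'+P_0+P_0^*\leqslant0$ as a matrix-valued measure. Outside a countable set $\Sigma\subseteq I$ we have $\cF_\xi=\ran P_1(\xi)$. If $T$ is unitary, then $P_1'+P_0+P_0^*=0$ and $\Sigma=\emptyset$.
\end{prop}

\begin{proof}
For $\zeta\in\C^d$ we have $\zeta^*(P_1'+P_0+P_0^*)\zeta=-\nu_{V\zeta}$. So only the assertions on $\cF_\xi$ need a proof. We take $P_1$ right-continuous. Let $\Sigma$ be the set of all atoms of all measures $\nu_v$. Since $v\mapsto\nu_v(\{\xi\})$ is a bounded quadratic form on the separable space $\cD$, the set $\Sigma$ is countable. It is empty if $T$ is unitary.

Let $\xi\notin\Sigma$. By polarization, $w^*Cv$ has an essential limit $j(w,v)$ at $\xi$ for all $v,w\in\cD$, and $j$ is a Hermitian form. We claim that
\begin{equation}\label{eq:kernel}
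\Omega_\xi(v,\cdot)=0\quad\Longleftrightarrow\quad j(\cdot,v)=0 .
\end{equation}
After multiplication with a cut-off function we may assume that $v$ and $A^*v$ have compact support in $I$. Put $L=I\cap(-\infty,\xi)$, $p=\one_Lv$ and $g=\one_LA^*v$. By \eqref{eq:green} we have $\Omega_\xi(v,u)=\langle p,Au\rangle-\langle g,u\rangle$. So the left side of \eqref{eq:kernel} says that $p\in\cD$ and $A^*p=g$.

If this holds, then $j(w,p)$ equals $j(w,v)$ when computed from the left and zero when computed from the right. Conversely, assume $j(\cdot,v)=0$. For $w\in\cD$ the function $(w+v)^*C(w+v)-w^*Cw$ then vanishes at both ends of $L$. Therefore Lemma \ref{lem:nu} gives
\[
2\Re\langle w+p,A^*w+g\rangle=2\Re\langle w,A^*w\rangle+\nu_w(L)-\nu_{w+v}(L)\leqslant0 .
\]
As in \cite[Proposition 3.1]{WW} we choose $w=(1-A^*)^{-1}(g-p)$. Then $w+p=A^*w+g$, so this vector is zero. Hence $p\in\cD$ and $A^*p=g$, which proves \eqref{eq:kernel}.

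Let $\mathcal N$ be the space of all $v$ that satisfy the conditions in \eqref{eq:kernel}. By (F2) we have $\cD=\mathcal N+\operatorname{span}\{v_1,\dots,v_d\}$. Consequently $P_1(\xi)\zeta=(j(v_i,V\zeta))_i$ vanishes if and only if $V\zeta\in\mathcal N$, that is, if and only if $\zeta\perp\cF_\xi$. As $P_1(\xi)$ is Hermitian, its range is $\cF_\xi$.
\end{proof}

In particular we have $n(\xi)=\rank C(\xi)$ for almost every $\xi$.

\section{Port-Hamiltonian operators on networks I}\label{sec:I}

For a measurable, almost everywhere positive definite matrix function $\cH$ let $\Ls^2_\cH(\Gamma)$ be the space of measurable $x$ with $\|x\|^2=\int_\Gamma x^*\cH x<\infty$. Two operators on such spaces are \emph{pointwise equivalent} if they are intertwined by a unitary operator of multiplication by a matrix function. Since $\cH^{1/2}\colon\Ls^2_\cH(\Gamma)\to X$ is of this kind, everything said about $X$ applies to weighted spaces too.

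\begin{dfn}\label{dfn:ph}
\emph{Port-Hamiltonian data of speed at most} $c$ consist of measurable matrix functions $\cH$, $P_1$, $P_0$ and of subspaces $\cF_\xi\subseteq\C^d$ such that on every bounded subinterval of every edge
\begin{itemize}
\item[(H1)] $\cH$ is positive definite almost everywhere, and $\cH^{-1}$ and $P_0$ are integrable,
\item[(H2)] $P_1$ is Hermitian and of bounded variation, and $P_1'+P_0+P_0^*\leqslant0$,
\item[(H3)] $-c\,\cH^{-1}\leqslant P_1\leqslant c\,\cH^{-1}$ almost everywhere,
\item[(H4)] $\cF_\xi=\ran P_1(\xi)$ for all but countably many $\xi$.
\end{itemize}
Let $D(A_{\max})$ consist of all $x\in\Ls^2_\cH(\Gamma)$ such that $P_1\cH x$ is of class $\Ws^{1,1}$ on these subintervals, $(P_1\cH x)(\xi)\in\cF_\xi$ at every point $\xi$ of every edge, and
\[
A_{\max}x:=(P_1\cH x)'+P_0\cH x\in\Ls^2_\cH(\Gamma).
\]
The boundary values of $x$ form the family
\[
\bv x:=\bigl((P_1\cH x)|_{I_e}(\eta)\bigr)_{(e,\eta)\in\partial E}\in\textstyle\prod_{\partial E}\C^d .
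\]
A subspace $\cB$ of this product is \emph{local} if it is invariant under multiplication by the vertex values of every $\phi\in\Lip(\Gamma)$. The \emph{port-Hamiltonian operator} $A_\cB$ is the restriction of $A_{\max}$ to $\{x\:;\:\bv x\in\cB\}$.
\end{dfn}

If $P_1$ is constant and invertible and $\cF_\xi=\C^d$, this is the operator from \eqref{eq:classical}. The exceptional spaces in (H4) allow for conditions at interior points of an edge, such as the inflow condition at a point from which waves emanate in both directions. We can now prove the main result.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a network, let $T$ be a $\mathrm{C}_0$-semigroup of contractions on $\Ls^2(\Gamma;\C^d)$ with generator $A$, and let $c\geqslant0$. Then the following are equivalent.
\begin{itemize}
\item[(i)] $T$ has speed at most $c$.
\item[(ii)] $A$ is pointwise equivalent to a port-Hamiltonian operator $A_\cB$ with data of speed at most $c$ and a local space $\cB$.
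\end{itemize}
If $T$ is unitary, the data can be chosen such that $P_1$ is absolutely continuous, $P_1'+P_0+P_0^*=0$, and $\cF_\xi=\ran P_1(\xi)$ for every $\xi$.
\end{thm}

\begin{proof}
(ii)$\,\Rightarrow\,$(i) By (H3), multiplication by $P_1\cH$ has norm at most $c$ on $\Ls^2_\cH(\Gamma)$. For $\phi\in\Lip(\Gamma)$ and $x\in D(A_{\max})$ we therefore have $\phi x\in D(A_{\max})$ and
\begin{equation}\label{eq:leibmax}
A_{\max}(\phi x)=\phi A_{\max}x+\phi'P_1\cH x,\qquad\bv(\phi x)=\phi\bv x .
\end{equation}
As $\cB$ is local, $A$ has a velocity of norm at most $c$, and Theorem \ref{thm:velocity} applies.

(i)$\,\Rightarrow\,$(ii) Let $C$ be the velocity. Choose a frame on each edge by Proposition \ref{prop:frame}, and let $V$ and $W$ denote the resulting matrix functions on $\Gamma$. Put
\[
x:=V^*u,\qquad\cH:=(V^*V)^{-1},\qquad P_1:=V^*CV,\qquad P_0:=W^*V,
\]
and let $\cF_\xi$ be as in Section \ref{sec:flux}. Then $u\mapsto x$ is unitary from $X$ onto $\Ls^2_\cH(\Gamma)$. Condition (H1) holds as $V$ and $W$ are square integrable on each edge, and (H3) holds as $\|C\|_\infty\leqslant c$. Proposition \ref{prop:coeff} gives (H2), (H4) and the additional statement for unitary $T$.

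We have $P_1\cH x=V^*Cu$ and $P_0\cH x=W^*u$. Hence, for $u,f\in X$, the relations $x\in D(A_{\max})$ and $A_{\max}x=V^*f$ mean precisely that \eqref{eq:system} holds on every edge. By \eqref{eq:green} this is true if $u\in D(A)$ and $f=Au$. So we may define
\[
\cB:=\{\bv(V^*u)\:;\:u\in D(A)\}.
\]
This space is local by \eqref{eq:leibniz}, and $A_\cB$ extends the transform of $A$.

To prove equality, let $x=V^*u\in D(A_\cB)$ and $A_\cB x=V^*f$. After subtracting an element of $V^*D(A)$ we may assume $\bv x=0$. Fix an edge $I_e$. By Theorem \ref{thm:synthesis}, $(u,f)$ is a weak solution on $I_e$. By (F3), applied to $O_0=I_e$, the function $v^*Cu$ vanishes at the finite endpoints of $I_e$ for every $v\in D(A^*)$. At infinite endpoints it vanishes anyway. Integrating \eqref{eq:green} we obtain
\[
\langle v,\one_{I_e}f\rangle=\langle A^*v,\one_{I_e}u\rangle\qquad\text{for all }v\in D(A^*).
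\]
Thus $\one_{I_e}u\in D(A)$ and $A(\one_{I_e}u)=\one_{I_e}f$. Since $A$ is closed, summation over $e$ gives $u\in D(A)$.
\end{proof}

We call $\Gamma$ \emph{proper} if every ball of finite radius meets only finitely many edges. The edge lengths of a proper network may still accumulate at zero.

\begin{cor}
If $\Gamma$ is proper, then in Theorem \ref{thm:main} one can take $\cB=\prod_{\mathfrak v}\cB_{\mathfrak v}$, where $\cB_{\mathfrak v}$ is a subspace of the finite-dimensional space of boundary values at the vertex $\mathfrak v$.
\end{cor}

\begin{proof}
Let $\cB$ be as in the theorem and let $\cB_{\mathfrak v}$ be its projection onto the coordinates at $\mathfrak v$. The product of the $\cB_{\mathfrak v}$ is local and contains $\cB$. Some function in $\Lip(\Gamma)$ equals one at $\mathfrak v$ and zero at all other vertices. So $\cB$ contains every finitely supported element of the product.

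Let $x\in D(A_{\max})$ with $\bv x\in\prod\cB_{\mathfrak v}$. Choose a sequence $(p_k)$ of points that meets every edge, and put $\phi_k=\max\{0,1-k^{-1}\dist(\cdot,\{p_1,\dots,p_k\})\}$. Then $\phi_k$ vanishes at all but finitely many vertices, whence $\phi_kx\in D(A_\cB)$. By \eqref{eq:leibmax} we have $\phi_kx\to x$ and $A_\cB(\phi_kx)\to A_{\max}x$. As $A_\cB$ is closed, $x\in D(A_\cB)$.
\end{proof}

\begin{rem}
(i) If all endpoints are glued into one vertex, then every $\cB$ is local. In this way Theorem \ref{thm:main} includes boundary conditions that couple arbitrary edges, as considered in \cite{WW}.

(ii) Condition (i) of the theorem passes to weak operator limits. So if port-Hamiltonian contraction semigroups of speed at most $c$ with local boundary conditions, realized on $X$, converge weakly to a $\mathrm{C}_0$-semigroup, then the limit is again of this kind. No bound on the coefficients other than (H3) is required.

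(iii) Proposition \ref{prop:frame} and Theorem \ref{thm:synthesis} do not use contractivity. Hence the same proof characterizes all $\mathrm{C}_0$-semigroups of finite speed, if (H2)--(H4) are replaced by the single requirement that $P_1\cH$ be bounded on $\Ls^2_\cH(\Gamma)$.

(iv) The theorem does not claim that every choice of data and of $\cB$ yields a generator. For singular data that question contains the limit point problem for first order systems. In the regular case on the axis it is answered by Theorem \ref{thm:regular}.
\end{rem}

\section{Port-Hamiltonian operators on networks II}\label{sec:II}

The data in Theorem \ref{thm:main} depend on the frame. We now use this freedom to simplify them.

\subsection{The classical form}

Let $J$ be an open subinterval of an edge. We say that $(\cH,P_1,P_0)$ \emph{represents} $A$ on $J$ if the following holds after a pointwise unitary change of variables. The elements of $D(A)$ with compact support in $J$ are exactly the compactly supported $x\in\Ls^2_\cH(J)$ for which $P_1\cH x\in\Ws^{1,1}(J)$ and \eqref{eq:normal} belongs to $\Ls^2_\cH(J)$, and $A$ acts on them by \eqref{eq:normal}. By the Leibniz rule this determines $Au$ on $J$ for every $u\in D(A)$.

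Let $Z\in\Ws^{1,1}_\loc(J;\C^{d\times d})$ be invertible everywhere. The substitution $\tilde x=Z^*x$ turns a representation into the one with
\begin{equation}\label{eq:gauge}
\tilde\cH^{-1}=Z^*\cH^{-1}Z,\qquad\tilde P_1=Z^*P_1Z,\qquad\tilde P_0=Z^*P_0Z-(Z')^*P_1Z .
\end{equation}
This follows from $\tilde P_1\tilde\cH\tilde x=Z^*P_1\cH x$ and the product rule. Condition (H3) is preserved.

\begin{thm}\label{thm:classical}
Let $T$ be a contraction semigroup of finite speed with velocity $C$, and let $I$ be an edge.
\begin{itemize}
\item[(i)] If $T$ is unitary, there is a dense open set $O\subseteq I$ on each component of which $A$ is represented with constant Hermitian $P_1$, skew-Hermitian $P_0$, and $\cH^{-1},P_0\in\Ls^1_\loc$. If $\rank C$ is almost everywhere constant on $I$, then $O$ has full measure.
\item[(ii)] If $C$ is invertible almost everywhere on $I$, then $O_d$ has full measure. On each of its components $A$ is represented with $\cH^{-1}\in\Ls^1_\loc$, $P_0=0$, and an invertible Hermitian $P_1$ such that $P_1$ and $-P_1^{-1}$ are non-increasing. If $T$ is unitary, this $P_1$ is constant.
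\end{itemize}
\end{thm}

\begin{proof}
We start from the data in the proof of Theorem \ref{thm:main}. If $\rank C=k$ almost everywhere, then $n=k$ almost everywhere. So $O_k$ has full measure, and the open null set $O_{k+1}$ is empty.

(i) Let $O$ be the set of points near which $n$ is constant. It is open, and it is dense because $n$ is lower semicontinuous and takes finitely many values. On a component $J$ of $O$ the function $P_1$ is absolutely continuous and has constant rank. Hence its Moore--Penrose inverse $P_1^+$ and the projection $\Pi=P_1P_1^+$ are locally absolutely continuous. By continuity the condition $(P_1\cH x)(\xi)\in\ran P_1(\xi)$ is automatic on $J$, so the data represent $A$ there.

Differentiating $P_1(1-\Pi)=0$ gives $(1-\Pi)P_1'(1-\Pi)=0$. Thus $\Xi:=P_1^+P_1'(1-\frac12\Pi)$ satisfies $P_1\Xi+\Xi^*P_1=P_1'$. Let $Z$ be a fundamental solution of $Z'=-\Xi Z$. Then \eqref{eq:gauge} yields $\tilde P_1'=0$ and $\tilde P_0+\tilde P_0^*=Z^*(P_0+P_0^*+P_1')Z=0$.

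(ii) On a component $J$ of $O_d$ we have $\cF_\xi=\C^d$, so the data represent $A$. Near each point of $J$ there is $U\in D(A)^d$ for which the continuous function $K=V^*CU$ is invertible. There we have, almost everywhere,
\[
P_1^{-1}=(K^{-1})^*(U^*CU)K^{-1}.
\]
By Lemma \ref{lem:nu}, $U^*CU$ is bounded. Hence $P_1^{-1}$ is locally bounded on $J$. Let $Z$ be a fundamental solution of $Z'=P_1^{-1}P_0^*Z$. Then $\tilde P_0=0$ and $\tilde P_1'=Z^*(P_1'+P_0+P_0^*)Z\leqslant0$, with equality if $T$ is unitary.

We drop the tildes. For $\zeta\in\C^d$ and a test function $\chi$ on $J$ consider
\begin{equation}\label{eq:static}
x=\chi\,\cH^{-1}P_1^{-1}\zeta,\qquad\text{so that}\qquad P_1\cH x=\chi\zeta .
\end{equation}
Then $x\in\Ls^2_\cH$. Also $\chi'\zeta=P_1\cH(\chi'\cH^{-1}P_1^{-1}\zeta)\in\Ls^2_\cH$ by (H3). So $x$ corresponds to some $u\in D(A)$. On an interval where $\chi=1$ we have $Au=0$ and $u^*Cu=\zeta^*P_1^{-1}\zeta$. By Lemma \ref{lem:nu} this function is non-decreasing.
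\end{proof}

Thus, after a closed null set is removed from each edge, the generator of a unitary group with finite speed and invertible velocity is a skew-self-adjoint extension of a direct sum of minimal operators $P_1(\cH x)'$. Extensions of this type are the subject of \cite{WW}. The differences are that $P_1$ may depend on the new edge and that $\cH^{-1}$ is only locally integrable.

\subsection{Regular semigroups on the axis}

Let $\Gamma=\R$ consist of one edge and put $R=(1-A)^{-1}$. Integrating \eqref{eq:green} with $u=Rf$ and $v=R^*g$ gives $\Omega_\xi(v,u)=\langle g,[\one_{(-\infty,\xi)},R]f\rangle$. Hence
\begin{equation}\label{eq:rank}
n(\xi)=\rank\,[\one_{(-\infty,\xi)},(1-A)^{-1}] .
\end{equation}
This is the number of channels through which the two sides of $\xi$ communicate. By analogy with diffusions we call a contraction semigroup of finite speed \emph{regular} if this number is $d$ for every $\xi\in\R$.

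A pair $(\cH,P_1)$ of matrix functions on $\R$ is \emph{admissible} if $\cH$ is positive definite almost everywhere with $\cH^{-1}\in\Ls^1_\loc$, if $P_1$ is Hermitian and invertible with $P_1$ and $-P_1^{-1}$ non-increasing, and if (H3) holds for some $c$. For such a pair we put
\begin{gather*}
A_{\cH,P_1}x:=(P_1\cH x)',\\
D(A_{\cH,P_1}):=\{x\in\Ls^2_\cH(\R)\:;\:P_1\cH x\in\Ws^{1,1}_\loc(\R),\ (P_1\cH x)'\in\Ls^2_\cH(\R)\}.
\end{gather*}

\begin{thm}\label{thm:regular}
\begin{itemize}
\item[(i)] For every admissible pair, $A_{\cH,P_1}$ generates a regular contraction semigroup of finite speed.
\item[(ii)] The generator of every regular contraction semigroup of finite speed on $\Ls^2(\R;\C^d)$ is pointwise equivalent to some $A_{\cH,P_1}$.
\item[(iii)] $A_{\cH,P_1}$ and $A_{\tilde\cH,\tilde P_1}$ are pointwise equivalent if and only if $\tilde\cH^{-1}=S\cH^{-1}S^*$ and $\tilde P_1=SP_1S^*$ almost everywhere, with a constant invertible matrix $S$.
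\end{itemize}
\end{thm}

\begin{proof}
(i) Write $A=A_{\cH,P_1}$, $Q=P_1^{-1}$ and $y=P_1\cH x$. By monotonicity $P_1$ and $Q$ are locally bounded. The operator $P_1\cH$ is bounded on $\Ls^2_\cH$, and this space embeds continuously into $\Ls^1_\loc$. So $A$ is closed. It satisfies the Leibniz rule \eqref{eq:leibmax}, whence the compactly supported elements form a core. For these,
\[
2\Re\langle x,Ax\rangle=2\Re\int y^*Qy'=-\int y^*(\dd Q)\,y\leqslant0 .
\]
Thus $A$ is dissipative.

Suppose that $w,g\in\Ls^2_\cH$ satisfy $\langle w,Ax\rangle=\langle g,x\rangle$ for all $x\in D(A)$. Put $z=\cH w$ and $G(\xi)=\int_0^\xi Qg$. Let $f\in\Ls^2_\cH$ have compact support and integral zero, and put $y(\xi)=\int_{-\infty}^\xi f$. Then $x=\cH^{-1}Qy\in D(A)$ and $Ax=f$. Integration by parts gives $\int(z+G)^*f=0$. Since this holds for all such $f$, the function $z+G$ is constant. So $z\in\Ws^{1,1}_\loc$ and $P_1z'=-g$.

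Taking $w=0$ we see that $D(A)$ is dense. If $w\perp\ran(1-A)$, we can take $g=w$. For test functions $0\leqslant\chi\leqslant1$ we then get
\begin{align*}
\|\chi w\|^2=-\Re\int\chi^2z^*P_1z'&=\frac12\int\chi^2z^*(\dd P_1)z+\int\chi\chi'z^*P_1z\\
&\leqslant c\|\chi'\|_\infty\|w\|^2 .
\end{align*}
Hence $w=0$. By the Lumer--Phillips theorem $A$ generates a contraction semigroup, and this has finite speed by Theorem \ref{thm:velocity}. Finally, integration by parts and (H3) show that $\chi\cH^{-1}\tilde\zeta\in D(A^*)$ for $\tilde\zeta\in\C^d$. Its flux with the function \eqref{eq:static} is $\tilde\zeta^*\zeta$ where $\chi=1$. So $n(\xi)=d$ everywhere.

(ii) Here $O_d=\R$, and Theorem \ref{thm:classical}(ii) provides an admissible pair. The transform of $A$ agrees with $A_{\cH,P_1}$ on the compactly supported elements, which form a core for both.

(iii) The condition is sufficient by \eqref{eq:gauge}. Conversely, let $\tilde x=S(\xi)x$ be a pointwise equivalence. Unitarity means $\tilde\cH^{-1}=S\cH^{-1}S^*$. Comparing the Leibniz rules gives $\tilde P_1\tilde\cH S=SP_1\cH$, and thus $\tilde P_1=SP_1S^*$. For $x$ as in \eqref{eq:static} the intertwining relation reads $(\chi S\zeta)'=\chi'S\zeta$. So $S$ is constant.
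\end{proof}

\subsection{The possible velocities}

We return to an arbitrary network. For a measurable function $\gamma\geqslant0$ let $\mathcal R(\gamma)$ be the open set of those points of the edges near which $1/\gamma$ is integrable. One says that $\gamma$ satisfies \emph{Hamza's condition} if $\gamma=0$ almost everywhere outside $\mathcal R(\gamma)$. This condition governs the closability of the form $\int\gamma|u'|^2$, see \cite[Section 3.1]{FOT}. It also decides whether a symmetric hyperbolic principal part can be completed to a generator of contractions, no matter how singular the remaining terms are allowed to be.

\begin{thm}\label{thm:hamza}
Let $C\in\Ls^\infty(\Gamma;\C^{d\times d})$ be Hermitian with eigenvalues $c_1\geqslant\dots\geqslant c_d$. Then $C$ is the velocity of the generator of a contraction semigroup if and only if all functions $c_k^\pm=\max\{\pm c_k,0\}$ satisfy Hamza's condition.
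\end{thm}

\begin{proof}
``$\Rightarrow$'' Take a frame $V$ on an edge and let $p_1\geqslant\dots\geqslant p_d$ be the eigenvalues of $P_1=V^*CV$. At almost every point with $c_k>0$ the function $P_1$ is continuous, and $p_k>0$ by Sylvester's law of inertia. Near such a point we have $p_k\geqslant\delta>0$. The min-max principle gives $1/c_k^+\leqslant\|V\|^2/\delta$ there, and the right side is integrable. The same argument applies to $c_k^-$.

``$\Leftarrow$'' After a measurable unitary diagonalization it suffices to treat one scalar function $c_k$. Up to a null set, $\Gamma$ is the disjoint union of $\{c_k=0\}$ and of the components of $\mathcal R(c_k^+)$ and $\mathcal R(c_k^-)$. On the first set let $T(t)$ be the identity. On a component $J$ let $s$ be a primitive of $1/|c_k|$. Then $g\mapsto|c_k|^{-1/2}\,g\circ s$ is unitary from $\Ls^2(s(J))$ onto $\Ls^2(J)$. Use it to transfer the shift semigroup $g\mapsto g(\cdot\pm t)$ with zero inflow, where $\pm$ is the sign of $c_k$ on $J$. Every $\phi\in\Lip(\Gamma)$ is Lipschitz as a function of $s$, with derivative $|c_k|\phi'$. So the direct sum of these semigroups satisfies \eqref{eq:leibniz} with velocity $c_k$.
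\end{proof}

For instance, the indicator function of a closed nowhere dense set of positive measure is not a velocity.

\section{Examples}\label{sec:ex}

We begin with a kind of damping that Theorem \ref{thm:regular} allows and that is not given by a function $P_0$.

\begin{ex}\textbf{(Damping on a Cantor set)}
Let $d=1$ and let $\kappa\colon\R\to[0,1]$ be the Cantor function. The pair $P_1=2-\kappa$, $\cH=1/P_1$ is admissible with $c=1$, and $T(t)x=x(\cdot+t)$. For $x\in D(A)$ energy is lost at the rate $\int|x|^2\,\dd\cH$. Thus the dissipation is described by a singular continuous measure.
\end{ex}

Next we show that for the most common type of system the set removed in Theorem \ref{thm:classical} consists of perfect mirrors.

\begin{ex}\textbf{(Vibrating strings and Dirac particles)}
Let $T$ be a unitary group of finite speed on $\Ls^2(\R;\C^2)$ whose two speeds are opposite and non-zero. That is, $C$ is invertible and has trace zero almost everywhere. We claim that, up to pointwise equivalence, $A$ is the orthogonal sum, over the components $J$ of an open set of full measure, of operators
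\[
x\mapsto\sigma(\cH x)',\qquad\sigma=\begin{bmatrix}0&-i\\ i&0\end{bmatrix},\qquad\cH\text{ real},\quad\cH^{-1}\in\Ls^1_\loc(J),
\]
with separated skew-self-adjoint boundary conditions. These are canonical systems with coefficient $\cH^{-1}$, see Remling \cite{Remling}.

Let $J$ be a component of $O_2$. By Theorem \ref{thm:classical}(ii) and a constant congruence, $A$ is represented on $J$ with $P_1=\sigma$ and $P_0=0$. Since $\sigma\cH$ is similar to $C$, it has trace zero, and this means that $\cH$ is real. So complex conjugation anticommutes with the minimal operator on any subinterval of $J$. The deficiency indices of that operator are therefore equal. They are finite by the computation of the adjoint in the proof of Theorem \ref{thm:regular}.

Let $\eta\in\R$ be an endpoint of $J$, let $\xi\in J$, and let $L$ be the open interval between $\eta$ and $\xi$. Let $A_L$ be the restriction of $A$ to those $u$ for which $u$ and $Au$ vanish outside $L$. As an operator in $\Ls^2(L;\C^2)$ it is a closed skew-symmetric extension of the minimal operator, so its deficiency indices are equal as well. Consider
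\[
\mathcal G=\{(u|_L,(Au)|_L)\:;\:u\in D(A)\}.
\]
Since $A^*=-A$, the graph of $A_L$ is the annihilator of $\mathcal G$ with respect to the form $\langle u,g\rangle+\langle f,v\rangle$ on pairs $(u,f)$, $(v,g)$. Hence the closure of $\mathcal G$ is the graph of $-A_L^*$. By \eqref{eq:green} and the use of cut-off functions, the element of $\mathcal G$ given by $u$ lies in the graph of $A_L$ if and only if $\Omega_\eta(\cdot,u)=0$ and $\Omega_\xi(\cdot,u)=0$, and the conditions at the two ends are independent. So the graph of $A_L$ has codimension $n(\eta)+2$ in $\mathcal G$. In particular $\mathcal G$ is closed, and $n(\eta)+2$ is the sum of the deficiency indices, an even number.

As $n(\eta)<2$, we conclude $n(\eta)=0$. By \eqref{eq:rank}, $\one_J$ commutes with $T$, which gives the orthogonal decomposition. The boundary conditions are separated because $D(A)$ is invariant under cut-off functions.
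\end{ex}

The last example shows that the hypothesis of Theorem \ref{thm:main} cannot be weakened, not even for scalar unitary groups on the axis.

\begin{ex}\label{ex:cone}\textbf{(A slightly wider light cone)}
Let $\rho\colon[0,\infty)\to[0,\infty)$ be non-decreasing with $\rho(t)\geqslant t$ and $\rho(t)/t\to\infty$ as $t\to0$. We construct a unitary group on $\Ls^2(\R)$ with
\begin{equation}\label{eq:cone}
\one_FT(t)\one_G=0\qquad\text{whenever }\dist(F,G)>\rho(|t|)
\end{equation}
for which the commutator in \eqref{eq:rank} has infinite rank at every point.

Choose $\infty=r_0>1\geqslant r_1>r_2>\dots\to0$ such that $\rho(2^{-i}r)\geqslant r$ for $0<r<r_i$. Partition $\R$ into Borel sets $E_1,E_2,\dots$, each of which meets every interval in positive measure. Let $w_{j,i}$ be positive on $E_j$, zero elsewhere, and of mean value one on each cell of a grid of mesh $r_{i+1}/4$. Then
\[
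w_j:=\sum_{i\geqslant0}2^{1-i}w_{j,i}\in\Ls^1_\loc(\R).
\]
If $J$ is an interval with $r_{i+1}\leqslant|J|<r_i$, then the cells of the $i$-th grid contained in $J$ cover at least half of it. Hence $\int_Jw_j\geqslant2^{-i}|J|$, and so
\begin{equation}\label{eq:weight}
|J|\leqslant\rho\Bigl(\int_Jw_j\Bigr)\qquad\text{for all bounded intervals }J .
\end{equation}
The function $s_j(\xi)=\int_0^\xi w_j$ is a homeomorphism of $\R$, and $g\mapsto w_j^{1/2}\,g\circ s_j$ is unitary from $\Ls^2(\R)$ onto $\Ls^2(E_j)$. Let $T_j$ be the image of the translation group under this map, and put $T=\bigoplus_jT_j$ on $\Ls^2(\R)=\bigoplus_j\Ls^2(E_j)$. Then \eqref{eq:weight} implies \eqref{eq:cone}. Each summand contributes rank one to $[\one_{(-\infty,\xi)},(1-A)^{-1}]$, so the total rank is infinite.

For a generator on $\R$ of the form in Definition \ref{dfn:ph} this rank is at most $d$, even if (H3) is dropped. Indeed, if $x=(1-A)^{-1}f$ satisfies the $d$ conditions $(P_1\cH x)(\xi)=0$, then $\one_{(-\infty,\xi)}x$ lies in the domain and the commutator annihilates $f$. Thus the generator of $T$ is not pointwise equivalent to a port-Hamiltonian operator.
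\end{ex}

\end{document}
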